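\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\Aut{\mathrm{Aut}}
\def\e{\mathrm{e}}

\begin{document}

\title{\sc Local and global isometries of Thompson geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all isometries between connected open subsets of the cones of arbitrary order unit spaces under Thompson's metric. Each is a linear order isomorphism composed with Jordan inversion in a direct summand, and so it extends to the whole interior of the cone. This removes the restriction to finite dimensions from Walsh's classification of Thompson isometries, and shows that a single symmetry of an arbitrarily small ball forces a Jordan algebra structure.
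\end{abstract}

\section{Introduction}

In \cite{Th} Thompson introduced a variant of Hilbert's metric which separates the points of a cone, and not only its rays. Let $(X,C,u)$ be an order unit space. For $x,y$ in the interior $C^\circ$ of the cone put $M(x/y):=\inf\{\beta>0\colon x\leq\beta y\}$. Then {\em Thompson's metric} is given by
\[
d_T(x,y):=\log\max\{M(x/y),M(y/x)\},
\]
while Hilbert's metric is $d_H(x,y)=\log (M(x/y)M(y/x))$. We call $(C^\circ,d_T)$ the {\em Thompson geometry} of $C$. There are two evident sources of isometries: linear order isomorphisms, and the inversion $x\mapsto x^{-1}$ in a JB-algebra. The two can be mixed if the cone is a direct sum.

It is natural to ask whether there are any others. The surjective isometries were determined by Moln\'ar \cite{Mol} for the positive operators on a Hilbert space, by Bosch\'e \cite{Bo} for finite dimensional symmetric cones, by Hatori and Moln\'ar \cite{HM} for $C^*$-algebras, and by Lemmens, Roelands and Wortel \cite{LRW2} for JB-algebras. For strictly convex cones see \cite{LR} and \cite[Section 3]{LRW1}. Walsh \cite{W1} settled the problem for all finite dimensional cones, for both metrics, by using the horofunction boundary. A central part of his work is the theorem that only symmetric cones admit a {\em gauge-reversing} bijection, that is, one with $M(\Phi(x)/\Phi(y))=M(y/x)$.

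At the end of \cite{LRW1}, Lemmens, Roelands and Wortel asked whether Walsh's results extend to infinite dimensions. For gauge-reversing bijections this was achieved in special cases in \cite{LRvI,LRW3}, and in general by Roelands and Tiersma \cite{RT}. They deduced that a Thompson geometry with a globally defined symmetry comes from a JB-algebra. The purpose of this paper is to classify the isometries of all Thompson geometries. We do so for isometries that are only defined locally, in the spirit of Mankiewicz's theorem \cite{Man} for normed spaces. Local-to-global questions for cones that are already known to come from JB-algebras were recently studied by Hatori \cite{Hat}.

Let $U\subseteq C_1^\circ$ be open. We call $f\colon U\to C_2^\circ$ a {\em local isometry} if each point of $U$ has an open neighbourhood that $f$ maps $d_T$-isometrically onto an open set. Every isometry of $U$ onto an open set is a local isometry. We say that an order unit space is of {\em Jordan type} if it is a dense subalgebra of a unital JB-algebra, with the induced order, that contains the unit and the inverse of each of its order units. The complete spaces of Jordan type are exactly the unital JB-algebras. Our main result is the following.

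\begin{theorem}\label{thm:main}
Let $(X_1,C_1,u_1)$ and $(X_2,C_2,u_2)$ be order unit spaces, and let $U\subseteq C_1^\circ$ be nonempty, open and connected. A map $f\colon U\to C_2^\circ$ is a local isometry if and only if there exist an order direct sum decomposition $X_1=Y\oplus Z$, with $Z$ of Jordan type, and a linear order isomorphism $T\colon X_1\to X_2$ such that
\begin{equation}\label{eq:main}
f(y+z)=T(y+z^{-1})\mbox{\quad for all }y\in Y,\ z\in Z\mbox{ with }y+z\in U.
\end{equation}
The decomposition is determined by $f$, and $f$ has a unique extension to an isometry of $(C_1^\circ,d_T)$ onto $(C_2^\circ,d_T)$.
\end{theorem}

Either summand may be zero. For $U=C_1^\circ$ the theorem extends \cite[Theorem 1.5]{W1} to all order unit spaces. To our knowledge the local statement is new in finite dimensions as well. It implies at once that an arbitrarily small piece of a Thompson geometry determines the cone.

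\begin{corollary}
Two Thompson geometries have isometric nonempty open subsets if and only if their cones are linearly isomorphic.
\end{corollary}

The next consequence localises the theorem of Noll and Sch\"affer \cite{NS,Sch} on gauge-preserving maps, and the two characterisations of JB-algebras in \cite[Theorems 1.1 and 1.2]{RT}. A {\em local symmetry} at $x$ is an involutive isometry of an open neighbourhood of $x$ onto itself which has $x$ as an isolated fixed point.

\begin{corollary}\label{cor:gauge}
Let $(X_i,C_i,u_i)$, $i=1,2$, be nonzero order unit spaces, and let $f$ be a bijection from a nonempty connected open set $U\subseteq C_1^\circ$ onto an open subset of $C_2^\circ$.
\begin{enumerate}[(i)]
\item If $M(f(x)/f(y))=M(x/y)$ on $U$, then $f$ is the restriction of a linear order isomorphism.
\item If $M(f(x)/f(y))=M(y/x)$ on $U$, then $X_1$ is of Jordan type, and $f(x)=Tx^{-1}$ for a linear order isomorphism $T$.
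\end{enumerate}
Moreover, $X_1$ is of Jordan type if and only if $(C_1^\circ,d_T)$ has a local symmetry at one point.
\end{corollary}

We also obtain a local form of Walsh's description \cite{W2} of the Thompson geometries that are isometric to Banach spaces.

\begin{corollary}\label{cor:flat}
Let $(X,C,u)$ be a complete order unit space. Some nonempty open subset of $(C^\circ,d_T)$ is isometric to an open subset of a normed space if and only if $X$ is order isomorphic to $C(K)$ for a compact Hausdorff space $K$.
\end{corollary}

A small ball has no horofunction boundary, so our method differs from that of \cite{W1}. After the preliminaries in Section \ref{sec:prelim}, we use a quantitative Mazur--Ulam argument in Section \ref{sec:diff} to show that local isometries are differentiable. In Section \ref{sec:split} we produce the decomposition from the extreme points of the dual unit balls. The two resulting factors are identified in Section \ref{sec:signs}. There a second use of the Mazur--Ulam argument shows that one factor is linear. The other is continued to a global gauge-reversing map, to which the theorem of Roelands and Tiersma applies. In Section \ref{sec:proofs} we remove the completeness assumption and prove the results stated above.

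\section{Preliminaries}\label{sec:prelim}

An {\em order unit space} $(X,C,u)$ consists of a real vector space $X$, an Archimedean cone $C\subseteq X$ and an order unit $u$. It carries the norm
\[
\|v\|_u:=\inf\{\lambda>0\colon -\lambda u\leq v\leq\lambda u\}.
\]
The cone is closed, and $C^\circ$ is the set of all order units, so each $x\in C^\circ$ gives an equivalent norm $\|\cdot\|_x$. A positive linear map $T\colon X\to X$ has norm $\|Tx\|_x$ with respect to $\|\cdot\|_x$; see \cite[Section 2]{LRW1} for these facts. By an {\em order isomorphism} we mean a linear bijection $T$ with $T(C_1)=C_2$. The group of order automorphisms is denoted by $\Aut(C)$. The completion $\widehat X$ of $X$, ordered by the closure $\widehat C$ of $C$, is an order unit space with $\widehat C\cap X=C$, see \cite[Section 2]{RT}.

If $d=d_T(x,y)$, then $\e^{-d}x\leq y\leq \e^dx$. Conversely, if $t=\|y-x\|_x<1$, then $(1-t)x\leq y\leq(1+t)x$. Hence
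\begin{equation}\label{eq:compare}
\|\cdot\|_y\leq \e^d\|\cdot\|_x\mbox{\quad and\quad}1-\e^{-d}\leq\|y-x\|_x\leq \e^d-1.
\end{equation}
Thus $d_T$ induces the norm topology on $C^\circ$, and it is complete if $X$ is. We write $B(x,r)$ for the open $d_T$-ball, which is convex. As $d\e^{-d}\leq 1-\e^{-d}$ and $\e^d-1\leq d\e^d$, it follows from \eqref{eq:compare} that
\begin{equation}\label{eq:bilip}
\e^{-3r}d_T(y,z)\leq\|y-z\|_x\leq \e^{3r}d_T(y,z)\mbox{\quad for all }y,z\in B(x,r).
\end{equation}
Note also that a local isometry $f$ maps $B(x,r)$ isometrically onto $B(f(x),r)$ for all sufficiently small $r$.

Let $\mathcal P(X)$ be the set of {\em pure states}, that is, the extreme points of the set of positive functionals $\varphi$ with $\varphi(u)=1$. They span the extreme rays of the dual cone. By the Krein--Milman theorem, $v\geq0$ if and only if $\varphi(v)\geq 0$ for all $\varphi\in\mathcal P(X)$. In particular the pure states separate points. For $x\in C^\circ$, the positive functionals with value $1$ at $x$ form a face $S_x$ of the dual unit ball of $(X,\|\cdot\|_x)$, and this ball is the convex hull of $S_x\cup-S_x$, see \cite[Theorem 1.19]{AS}. So its set of extreme points is
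\begin{equation}\label{eq:ext}
\{\pm\varphi/\varphi(x)\colon\varphi\in\mathcal P(X)\}.
\end{equation}

A decomposition $X=Y\oplus Z$ is an {\em order direct sum} if both projections are positive. Then $Y$ and $Z$ are closed subspaces, and they are order unit spaces. Thompson's metric on $C^\circ$ is the maximum of the metrics of the two summands, so every ball is a product of two balls.

For JB-algebras we refer to \cite{HOS}. A unital JB-algebra, ordered by its cone of squares, is a complete order unit space. We write $L_ab:=a\circ b$ and $U_a:=2L_a^2-L_{a^2}$. For $a\in C^\circ$ we have $U_a\in\Aut(C)$. Inversion is a real analytic involution of $C^\circ$, its derivative at $x$ is $-U_{x^{-1}}$, and $U_{x^{-1}}x=x^{-1}$. It reverses the order and is homogeneous of degree $-1$, so it is gauge-reversing. Consequently, if $X=Y\oplus Z$ is an order direct sum and $Z$ is of Jordan type, then
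\[
\iota(y+z):=y+z^{-1}
\]
is an involutive isometry of $(C^\circ,d_T)$. This proves the ``if'' part of Theorem \ref{thm:main}.

We shall use the following result of Roelands and Tiersma \cite[Theorem 1.1]{RT}.

\begin{theorem}\label{thm:RT}
Let $(X,C,u)$ be a complete order unit space. If there is a bijection $\Phi\colon C^\circ\to C^\circ$ that is homogeneous of degree $-1$, and such that $\Phi$ and $\Phi^{-1}$ reverse the order, then $X$ has a product which makes it a JB-algebra with unit $u$ and cone of squares $C$.
\end{theorem}

Note that the hypothesis does not involve $u$, so any point of $C^\circ$ can be taken as the unit. In Sections \ref{sec:diff}, \ref{sec:split} and \ref{sec:signs} all order unit spaces are assumed to be complete.

\section{Differentiability of isometries}\label{sec:diff}

We start with a quantitative local version of the Mazur--Ulam theorem. Estimates of this kind for bi-Lipschitz maps go back to John \cite{Jo} and Gevirtz \cite{Ge}. We need an error that is linear in the distortion, and obtain it from the reflection argument of Vogt \cite{Vo} and V\"ais\"al\"a \cite{Va}.

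\begin{lemma}\label{lem:MU}
Let $E$ and $F$ be normed spaces, $A\subseteq E$ and $0<\eps\leq 1/2$. Suppose that $g\colon A\to F$ satisfies
\[
\e^{-\eps}\|v-w\|\leq\|g(v)-g(w)\|\leq \e^{\eps}\|v-w\|\mbox{\quad for all }v,w\in A.
\]
Let $z,h\in E$ and $\rho:=\|h\|$. If $A$ contains the closed ball of radius $3\rho$ around $z$, and $g(A)$ contains the closed ball of radius $5\rho$ around $g(z)$, then
\[
\|g(z+h)+g(z-h)-2g(z)\|\leq 50\,\eps\rho.
\]
\end{lemma}

\begin{proof}
Write $a:=z-h$, $b:=z+h$ and $L:=\e^\eps<2$. For $v\in E$ and $w\in F$ put
\[
\nu(v):=\max\{\|v-a\|,\|v-b\|\},\qquad \nu'(w):=\max\{\|w-g(a)\|,\|w-g(b)\|\}.
\]
Then $\|v-z\|\leq\nu(v)=\nu(2z-v)$ and $\nu'(w)=\nu'(g(a)+g(b)-w)$. Moreover, $L^{-1}\nu(v)\leq\nu'(g(v))\leq L\nu(v)$ for $v\in A$. Let $N$ be the power of $2$ with $1/(4\eps)<N\leq1/(2\eps)$, so that $L^{2N}\leq \e<3$.

We construct points $z_j\in A$ for $|j|\leq N$, such that $z_0=z$, $z_j+z_{-j}=2z$, $\nu(z_j)\leq L^{2|j|}\rho$, and
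\begin{equation}\label{eq:reflect}
g(z_j)+g(z_{-j-1})=g(a)+g(b)\mbox{\quad for }-N\leq j<N.
\end{equation}
Suppose that $0\leq j<N$ and $z_j$ has been found. The point $w:=g(a)+g(b)-g(z_j)$ satisfies $\nu'(w)\leq L^{2j+1}\rho\leq3\rho$. Hence $\|w-g(z)\|\leq 3\rho+L\rho\leq5\rho$, and $w=g(z_{-j-1})$ for some $z_{-j-1}\in A$ with $\nu(z_{-j-1})\leq L^{2j+2}\rho\leq3\rho$. The point $z_{j+1}:=2z-z_{-j-1}$ has the same value of $\nu$, so it lies in $A$. This gives \eqref{eq:reflect} for $j\geq0$, and the equation is unchanged when $j$ is replaced by $-j-1$.

For $-N\leq i,j<N$ we deduce from \eqref{eq:reflect} that
\[
\|z_i-z_j\|\leq L\|g(z_{-i-1})-g(z_{-j-1})\|\leq L^2\|z_{-i-1}-z_{-j-1}\|=L^2\|z_{i+1}-z_{j+1}\|.
\]
Put $\delta_j:=\|z_j-z\|$. If $1\leq j\leq N/2$, then $j$ applications of this inequality give
\[
2\delta_j=\|z_j-z_{-j}\|\leq L^{2j}\|z_{2j}-z_0\|=L^{2j}\delta_{2j}.
\]
Taking $j=1,2,4,\ldots,N/2$ we find that $N\delta_1\leq L^{2(N-1)}\delta_N\leq \e^2\rho$. Finally, by \eqref{eq:reflect} with $j=0$,
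\[
\|g(a)+g(b)-2g(z)\|=\|g(z_{-1})-g(z)\|\leq L\delta_1\leq 4\e^{5/2}\eps\rho\leq50\,\eps\rho.\qedhere
\]
\end{proof}

The next proposition is a Myers--Steenrod theorem for Thompson geometries. For finite dimensional Finsler manifolds of low regularity such results are due to Matveev and Troyanov \cite{MT}.

\begin{proposition}\label{prop:diff}
Let $f$ be an isometry of a ball $B(x_0,r_0)\subseteq C_1^\circ$ onto the ball $B(f(x_0),r_0)\subseteq C_2^\circ$. Then $f$ is Fr\'echet differentiable and $Df$ is locally Lipschitz. For each $x$, the derivative $Df(x)$ is a linear isometry of $(X_1,\|\cdot\|_x)$ onto $(X_2,\|\cdot\|_{f(x)})$.
\end{proposition}

\begin{proof}
If $d_T(x,x_0)+r\leq r_0$, then $f$ maps $B(x,r)$ onto $B(f(x),r)$. By \eqref{eq:bilip} it is $\e^{6r}$-bi-Lipschitz on this ball for the norms $\|\cdot\|_x$ and $\|\cdot\|_{f(x)}$. Let $h\in X_1$ and $\rho:=\|h\|_x$, and suppose that $0<\rho\leq1/72$ and $d_T(x,x_0)+6\rho\leq r_0$. We take $r:=6\rho$. As $-\log(1-5\rho)<6\rho$, the balls $B(x,r)$ and $B(f(x),r)$ contain the closed norm balls of radius $5\rho$ around their centres. So Lemma \ref{lem:MU} applies with $\eps=36\rho$, and gives
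\[
\|f(x+h)+f(x-h)-2f(x)\|_{f(x)}\leq1800\|h\|_x^2.
\]
Fix a point $x_1$ in the domain, and use the norms at $x_1$ and $f(x_1)$ from now on. By \eqref{eq:compare} there is a constant $c$ such that, for all $x$ near $x_1$ and all small $h$,
\begin{equation}\label{eq:second}
\|f(x+h)+f(x-h)-2f(x)\|\leq c\|h\|^2.
\end{equation}

Put $q_k(h):=2^k(f(x+2^{-k}h)-f(x))$. By \eqref{eq:second} we have $\|q_k(h)-q_{k+1}(h)\|\leq c2^{-k-2}\|h\|^2$ as soon as $2^{-k}h$ is small. Hence $A_xh:=\lim_kq_k(h)$ exists for all $h\in X_1$, and for small $h$,
\begin{equation}\label{eq:taylor}
\|f(x+h)-f(x)-A_xh\|\leq \tfrac c2\|h\|^2.
\end{equation}
Applying \eqref{eq:second} to the points $x+2^{-k}h$ and $x+2^{-k}h'$ and their midpoint shows that $A_xh+A_xh'=2A_x((h+h')/2)$. As $A_x0=0$, the map $A_x$ is additive. The bi-Lipschitz constants $\e^{6r}$ tend to $1$ as $r\to 0$, so $\|A_xh\|_{f(x)}=\|h\|_x$. Thus $A_x$ is a linear isometry, and it is the derivative of $f$ at $x$ by \eqref{eq:taylor}. The same argument applies to $f^{-1}$, so $A_x$ is surjective by the chain rule.

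Now let $x$ and $y$ be near $x_1$, and let $\|h\|=\|x-y\|$. The pairs $\{x+h,y\}$ and $\{y+h,x\}$ have the same midpoint. Using \eqref{eq:second} twice we get
\[
\|f(x+h)-f(x)-f(y+h)+f(y)\|\leq2c\|h\|^2.
\]
Together with \eqref{eq:taylor} this yields $\|A_x-A_y\|\leq3c\|x-y\|$.
\end{proof}

\section{Splitting the cone}\label{sec:split}

A linear isometry between order unit spaces need not be a sum of an order isomorphism and the negative of one. For instance, the cone $\{x\in\R^3\colon x_1\geq|x_2|+|x_3|\}$ is not a direct sum, and its order unit norm for $u=(1,0,0)$ is the $\ell_1$-norm. Exchanging the first two coordinates is an isometry which sends $u$ to neither $u$ nor $-u$. So the derivative at one point does not yield a decomposition. We shall find the decomposition by following each pure state as the base point moves.

\begin{definition}
Let $\sigma\in\{-1,1\}$. A bijection $g$ from an open subset of $C_1^\circ$ onto an open subset of $C_2^\circ$ is a {\em map of sign $\sigma$} if $g$ and $g^{-1}$ have locally Lipschitz derivatives and, for each $x$ in the domain, $\sigma Dg(x)$ is an order isomorphism that sends $x$ to $g(x)$.
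\end{definition}

Inverses and restrictions to open sets have the same sign, and signs multiply under composition. Order isomorphisms have sign $1$, and inversion in a JB-algebra has sign $-1$.

\begin{proposition}\label{prop:split}
Let $f$ be as in Proposition \ref{prop:diff}. There are order direct sum decompositions $X_1=Y_1\oplus Z_1$ and $X_2=Y_2\oplus Z_2$ such that
\[
f(y+z)=f_+(y)+f_-(z),
\]
where $f_+$ is a map of sign $1$ between balls in the cones of $Y_1$ and $Y_2$, and $f_-$ is a map of sign $-1$ between balls in the cones of $Z_1$ and $Z_2$.
\end{proposition}

\begin{proof}
Write $A_x:=Df(x)$ and consider the continuous vector field
\[
s(x):=A_x^{-1}f(x)\mbox{\quad for }x\in B(x_0,r_0).
\]
Let $\varphi\in\mathcal P(X_1)$. As $A_x$ is a surjective isometry, $\varphi\circ A_x^{-1}/\varphi(x)$ is an extreme point of the dual ball of $\|\cdot\|_{f(x)}$. By \eqref{eq:ext} its value at $f(x)$ is $\pm1$, that is, $\varphi(s(x))=\pm\varphi(x)$. The sign depends continuously on $x$, and the ball is connected. Hence there is $\eps_1(\varphi)\in\{-1,1\}$ with
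\[
\varphi(s(x))=\eps_1(\varphi)\varphi(x)\mbox{\quad for all }x\in B(x_0,r_0).
\]

Consider the set of $v\in X_1$ for which there exists $S_1v\in X_1$, necessarily unique, such that
\[
\varphi(S_1v)=\eps_1(\varphi)\varphi(v)\mbox{\quad for all }\varphi\in\mathcal P(X_1).
\]
This set is a linear subspace that contains a ball, so it is all of $X_1$. The map $S_1$ is a linear involution, and $S_1x=s(x)$ on the ball. For every pure state $\varphi$, each of the functionals $\varphi\circ\frac12(I\pm S_1)$ equals $\varphi$ or $0$. So the projections $\frac12(I\pm S_1)$ are positive, and
\[
Y_1:=\ker(S_1-I),\qquad Z_1:=\ker(S_1+I)
\]
form an order direct sum decomposition of $X_1$. In the same way $f^{-1}$ gives signs $\eps_2(\psi)$ for $\psi\in\mathcal P(X_2)$, an involution $S_2$ with $S_2f(x)=A_xx$, and a decomposition $X_2=Y_2\oplus Z_2$.

Fix $x$, and let $\psi\in\mathcal P(X_2)$. By \eqref{eq:ext} we have $\psi\circ A_x=c\varphi$ for some $\varphi\in\mathcal P(X_1)$ and $c\neq0$. Evaluating this equation at $x$ and at $s(x)$ gives
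\[
\eps_2(\psi)\psi(f(x))=c\varphi(x)\mbox{\quad and\quad}\psi(f(x))=c\,\eps_1(\varphi)\varphi(x).
\]
Thus $\eps_1(\varphi)$ and $\eps_2(\psi)$ both equal the sign of $c$, and therefore
\[
\psi\circ A_xS_1=|c|\varphi=\psi\circ S_2A_x.
\]
As $\psi$ was arbitrary, $A_xS_1=S_2A_x$ and this operator is positive. Its inverse $A_x^{-1}S_2$ is positive by the same argument for $f^{-1}$. So $A_xS_1$ is an order isomorphism, and it sends $x$ to $A_xs(x)=f(x)$.

The relation $A_xS_1=S_2A_x$ shows that $A_x(Y_1)=Y_2$ and $A_x(Z_1)=Z_2$. The domain of $f$ is a product of two convex sets. Hence the $Y_2$-component of $f(y+z)$ does not depend on $z$, and the $Z_2$-component does not depend on $y$. This defines $f_+$ and $f_-$. They are bijections between balls, and their inverses are the components of $f^{-1}$. For $x=y+z$, the restrictions of $A_xS_1$ to $Y_1$ and $Z_1$ are $Df_+(y)$ and $-Df_-(z)$. So $f_+$ has sign $1$ and $f_-$ has sign $-1$.
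\end{proof}

\section{Linear maps and inversions}\label{sec:signs}

In Section \ref{sec:diff} the distortion of the norms on a ball of radius $t$ was of order $t$. For a map of sign $1$ it improves to order $t^2$, and this is enough to force linearity.

\begin{proposition}\label{prop:plus}
A map $g$ of sign $1$ with a nonempty connected domain is the restriction of an order isomorphism.
\end{proposition}

\begin{proof}
Fix $x$ in the domain. We claim that
\begin{equation}\label{eq:third}
\|g(x+h)+g(x-h)-2g(x)\|=O(\|h\|^3)\mbox{\quad as }h\to0.
\end{equation}
To prove this we may replace $g$ by $Dg(x)^{-1}\circ g$. So we assume that $g(x)=x$ and $Dg(x)=I$, and we use the norm $\|\cdot\|_x$. Let $N_t$ be the closed norm ball of radius $t$ around $x$, where $t$ is small. As $Dg$ is Lipschitz near $x$, we have for $y\in N_t$ that $g(y)=y+O(t^2)$ and $Dg(y)=I+O(t)$. Since $Dg(y)y=g(y)$, it follows that
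\[
Dg(y)x=g(y)-Dg(y)(y-x)=x+O(t^2).
\]
The operator $Dg(y)$ is positive, so its norm is $\|Dg(y)x\|_x=1+O(t^2)$. The same holds for $g^{-1}$. Thus there is $c>0$ such that, for all small $t$, both $g$ and $g^{-1}$ are $\e^{ct^2}$-Lipschitz on $N_t$.

If $ct^2\leq1/2$, then $N_{t/4}\subseteq g(N_{t/2})\subseteq N_t$, and $g$ is $\e^{ct^2}$-bi-Lipschitz on $N_{t/2}$. Given a small $h\neq 0$, we take $t:=20\|h\|_x$ and apply Lemma \ref{lem:MU} with $A=N_{t/2}$ and $\eps=ct^2$. This proves \eqref{eq:third}.

Now restrict $g$ to a line segment and compose it with a continuous linear functional. By \eqref{eq:third} we obtain a continuous real function whose second symmetric derivative vanishes at every interior point. By Schwarz's classical theorem such a function is affine. Hence $g$ is affine on convex subsets of its domain, and $Dg$ is locally constant. So $Dg$ has a constant value $T$, which is an order isomorphism, and $g(x)=Dg(x)x=Tx$.
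\end{proof}

The derivatives of a map of sign $-1$ provide many automorphisms of the cone, as they do for the global maps in \cite{LRW3,RT}. We use these automorphisms to carry the map around the whole cone.

\begin{proposition}\label{prop:minus}
Let $g$ be a map of sign $-1$ with a nonempty connected domain $U\subseteq C_1^\circ$, and let $u\in U$. Then $X_1$ is a JB-algebra with unit $u$ and cone of squares $C_1$, and there is an order isomorphism $T$ such that $g(x)=Tx^{-1}$ for all $x\in U$.
\end{proposition}

\begin{proof}
Choose a ball $B(u,r)\subseteq U$, and let $g_0$ be the restriction of $(-Dg(u))^{-1}\circ g$ to it. Then $g_0$ has sign $-1$ and takes values in $C_1^\circ$. Moreover, $g_0(u)=u$ and $Dg_0(u)=-I$.

We first show that the orbit $\mathcal O$ of $u$ under $\Aut(C_1)$ is dense in $C_1^\circ$. For $x$ near $u$ put $R_x:=-Dg_0(x)\in\Aut(C_1)$. As $R_xx=g_0(x)$ and $R_x=I+O(\|x-u\|)$, we have
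\[
R_xu=g_0(x)-R_x(x-u)=u-2(x-u)+O(\|x-u\|^2).
\]
Given $y$ near $u$, the choice $x=u-\frac12(y-u)$ yields $R_xu=y+O(\|y-u\|^2)$. By \eqref{eq:bilip} there is therefore $\delta>0$ with the following property: if $d_T(y,u)<\delta$, then $d_T(y,o')\leq\frac12d_T(y,u)$ for some $o'\in\mathcal O$. As $\Aut(C_1)$ acts by isometries, the same holds with $u$ replaced by any point of $\mathcal O$. By iteration, each point at distance less than $\delta$ from $\mathcal O$ lies in the closure of $\mathcal O$. So this closure is open and closed in the connected set $C_1^\circ$, and $\mathcal O$ is dense.

It follows that the balls $W_R:=B(Ru,r)$, for $R\in\Aut(C_1)$, cover $C_1^\circ$. On $W_R$ we have the map $g_R:=g_0\circ R^{-1}$ of sign $-1$. Suppose that the convex set $W_R\cap W_{R'}$ is nonempty. Then $g_{R'}\circ g_R^{-1}$ has sign $1$ on the connected set $g_R(W_R\cap W_{R'})$. By Proposition \ref{prop:plus} there is a unique $T_{R'R}\in\Aut(C_1)$ such that
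\[
g_{R'}=T_{R'R}\circ g_R\mbox{\quad on }W_R\cap W_{R'}.
\]
Hence the germs of the maps $T\circ g_R$, with $T,R\in\Aut(C_1)$, form a covering space of $C_1^\circ$, which is trivial over each $W_R$. As $C_1^\circ$ is simply connected, this covering has a section. So there is a map $\Phi\colon C_1^\circ\to C_1^\circ$ which has sign $-1$ in a neighbourhood of each point.

The map $\Phi\circ\Phi$ has sign $1$ in a neighbourhood of each point. By Proposition \ref{prop:plus} and connectedness, it coincides with some $R_0\in\Aut(C_1)$. Thus $\Phi$ is bijective and $\Phi^{-1}=R_0^{-1}\circ\Phi$. If $x\leq y$ in $C_1^\circ$, then
\[
\Phi(y)-\Phi(x)=\int_0^1D\Phi(x+t(y-x))(y-x)\,\mathrm dt\leq0,
\]
so $\Phi$ and $\Phi^{-1}$ reverse the order. The derivative of $\lambda\mapsto\lambda\Phi(\lambda x)$ is $\Phi(\lambda x)+D\Phi(\lambda x)(\lambda x)=0$, so $\Phi$ is homogeneous of degree $-1$. Theorem \ref{thm:RT} now gives the JB-algebra structure. Finally, $x\mapsto g(x^{-1})$ has sign $1$ and a connected domain, so it is the restriction of an order isomorphism $T$.
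\end{proof}

\section{Isometries of general order unit spaces}\label{sec:proofs}

We no longer assume completeness. The next lemma will allow us to return from the completions to the given spaces. Related results for global maps can be found in \cite[Section 5.8]{RT} and \cite{KR}.

\begin{lemma}\label{lem:dense}
Let $A$ be a JB-algebra with unit $e$, and let $Z$ and $Z'$ be linear subspaces that contain $e$. Suppose that, for all $z$ in a neighbourhood of $e$ in $A$, we have $z\in Z$ if and only if $z^{-1}\in Z'$. Then $Z=Z'$, and $Z$ is a subalgebra which contains the inverse of each of its order units.
\end{lemma}

\begin{proof}
All computations take place in the closed associative subalgebra generated by $e$ and one element. Let $v\in Z$ be small. Then $w:=\frac12(e+(e+v)^{-1})$ lies in $Z'$ and is close to $e$, so
\[
w^{-1}=2e-(e+\tfrac12v)^{-1}\in Z.
\]
Hence $(e+\frac12v)^{-1}\in Z$, which implies that $e+\frac12v\in Z'$. Thus $Z\subseteq Z'$, and equality follows by symmetry. For small $v\in Z$ we now have
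\[
(e-v^2)^{-1}=\tfrac12\big((e+v)^{-1}+(e-v)^{-1}\big)\in Z,
\]
so $v^2\in Z$. By scaling and polarisation, $Z$ is a subalgebra. Up to a positive scalar, an order unit of $Z$ has the form $e-v$ with $v\in Z$ and $\|v\|<1$. For large $n$ we obtain
\[
(e-v)^{-1}=(e+v+\cdots+v^{n-1})\circ(e-v^n)^{-1}\in Z.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f$ be a local isometry and $x\in U$. Choose $r>0$ such that $f$ maps $B(x,r)$ isometrically onto $B(f(x),r)$. These balls are dense in the corresponding balls $\widehat B_1$ and $\widehat B_2$ of the completions. So the restriction of $f$ extends to an isometry $\widehat f$ of $\widehat B_1$ onto $\widehat B_2$.

We apply Proposition \ref{prop:split} to $\widehat f$, and Propositions \ref{prop:plus} and \ref{prop:minus} to its two factors. We obtain an order direct sum $\widehat X_1=\widehat Y\oplus\widehat Z$, in which $\widehat Z$ is a JB-algebra, and an order isomorphism $T\colon\widehat X_1\to\widehat X_2$, such that
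\[
\widehat f=T\circ\iota\mbox{\quad on }\widehat B_1,\mbox{\quad where }\iota(y+z)=y+z^{-1}.
\]
We take the unit $e$ of $\widehat Z$ to be the $\widehat Z$-component of $x$. Then the isometry $\iota$ fixes $x$, and so it preserves $\widehat B_1$.

Put $X':=T^{-1}(X_2)$. For $w\in\widehat B_1$ we have
\begin{equation}\label{eq:membership}
w\in X_1\mbox{\quad if and only if\quad}\iota(w)\in X'.
\end{equation}
As $\iota$ is an involution, this statement is symmetric in $X_1$ and $X'$. Let $w=y+z\in X_1\cap\widehat B_1$, and let $\lambda$ be close to $1$. Then $\lambda\iota(w)\in X'\cap\widehat B_1$, and hence
\[
\lambda y+\lambda^{-1}z=\iota(\lambda\iota(w))\in X_1.
\]
Using two values of $\lambda$ we see that $y,z\in X_1$. Since $X_1\cap\widehat B_1$ spans $X_1$, it follows that $X_1=Y\oplus Z$ with $Y:=X_1\cap\widehat Y$ and $Z:=X_1\cap\widehat Z$. This is an order direct sum, and $Z$ is dense in $\widehat Z$. Likewise $X'=Y'\oplus Z'$ with $Y':=X'\cap\widehat Y$ and $Z':=X'\cap\widehat Z$.

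Both components of $x$ lie in $X_1\cap X'$. If we vary only the $\widehat Y$-component of $x$ in \eqref{eq:membership}, we find that $Y=Y'$. If we vary only the $\widehat Z$-component, we obtain the hypothesis of Lemma \ref{lem:dense}. Hence $Z=Z'$, and $Z$ is of Jordan type. In particular $T(X_1)=X_2$. So $f$ agrees near $x$ with an isometry $F_x$ of $C_1^\circ$ onto $C_2^\circ$ of the form \eqref{eq:main}.

Each map of this form extends to a real analytic map on the connected open set $\widehat C_1^\circ$. If two of them agree on a nonempty open subset of $C_1^\circ$, then by density their extensions agree on an open set, and hence everywhere. Thus $F_x$ is locally constant in $x$. As $U$ is connected, $F_x$ is a single map $F$, and $f$ is its restriction to $U$.

What we have proved also applies to any isometry of $C_1^\circ$ onto $C_2^\circ$ that extends $f$. So such an extension has the form \eqref{eq:main}, and it equals $F$. Finally, the analytic extension of $F$ satisfies $DF(y+z)^{-1}F(y+z)=y-z$, which shows that $f$ determines the decomposition.
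\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gauge}]
In (i) and (ii) the map $f$ is a $d_T$-isometry onto an open set, so $f=T\circ\iota$ as in \eqref{eq:main}. Let $x\in U$ and let $\lambda<1$ be close to $1$. Then $M(f(\lambda x)/f(x))$ equals $\lambda$ if $Z=\{0\}$, and $\lambda^{-1}$ otherwise. So $Z=\{0\}$ in case (i). Similarly, $M(f(x)/f(\lambda x))$ equals $\lambda$ if $Y=\{0\}$, and $\lambda^{-1}$ otherwise. So $Y=\{0\}$ in case (ii).

If $X_1$ is of Jordan type, then inversion is a symmetry at the unit. Conversely, let $f$ be a local symmetry at $x$. It preserves the small balls around $x$, and on such a ball $f=T\circ\iota$ for a decomposition $Y\oplus Z$. The decomposition that belongs to $f^{-1}=T^{-1}\circ(T\iota T^{-1})$ is $T(Y)\oplus T(Z)$. As $f^{-1}=f$, uniqueness gives $T(Y)=Y$ and $T(Z)=Z$. Write $x=y+z$. From $f(x)=x$ we get $Ty=y$ and $Tz^{-1}=z$, so $f$ fixes $\lambda y+z$ for all $\lambda$ near $1$. Since $x$ is an isolated fixed point, $y=0$. But $y$ is an order unit of $Y$, so $Y=\{0\}$ and $X_1=Z$.
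\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:flat}]
For $X=C(K)$ the logarithm is an isometry of $(C^\circ,d_T)$ onto $(X,\|\cdot\|_\infty)$. Conversely, suppose that a neighbourhood of $e\in C^\circ$ is isometric to an open subset of a normed space. The point reflections of the normed space give a local symmetry $\sigma_x$ at each $x$ near $e$. By Corollary \ref{cor:gauge} and the remark after Theorem \ref{thm:RT}, $X$ is a JB-algebra with unit $e$.

The preceding proof shows that any local symmetry at $e$ has the form $y\mapsto Ty^{-1}$ near $e$, where $T\in\Aut(C)$ and $Te=e$. A unital order automorphism is a Jordan automorphism \cite{WY}, so $T$ commutes with inversion, and $T^2=I$. If $Tv=-v$, then the symmetry fixes $\exp(tv)$ for all small $t$, which forces $v=0$. Hence $T=I$. Conjugating $\sigma_x$ by $U_{x^{1/2}}$ we find that $\sigma_x(y)=U_xy^{-1}$ for $y$ near $x$. By Theorem \ref{thm:main} this formula holds on every ball around $x$ on which $\sigma_x$ is defined.

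So for $x$ near $e$ we have $\sigma_x\circ\sigma_e=U_x$ near $e$, and this map corresponds to a translation of the normed space. Therefore $U_xU_y=U_yU_x$ for all $x$ and $y$ near $e$. Differentiating in $x$ and $y$ at $e$ gives $L_aL_b=L_bL_a$ for all $a,b\in X$. Thus $X$ is associative, and it is isomorphic to some $C(K)$ by \cite[Theorem 3.2.2]{HOS}.
\end{proof}

\begin{remark}
Corollary \ref{cor:gauge} gives a criterion for Hilbert's metric. Let $h$ be a $d_H$-isometry between nonempty connected open sets of rays. The quantity
\[
P(x,y,z):=M(x/y)M(y/z)M(z/x)
\]
depends only on the rays. Suppose that $h$ preserves $P$, and fix $x_0$ and a point $f(x_0)$ on the image of its ray. Choose $f(x)$ on the image of the ray of $x$ such that $M(f(x)/f(x_0))=M(x/x_0)$. As $h$ is an isometry, we also have $M(f(x_0)/f(x))=M(x_0/x)$. Comparing the values of $P$ at $(x,y,x_0)$ and at its image, we get $M(f(x)/f(y))=M(x/y)$. So $h$ is projectively linear. If instead $h$ turns $P(x,y,z)$ into $P(z,y,x)$, then the normalisation $M(f(x)/f(x_0))=M(x_0/x)$ gives a gauge-reversing lift, and $h$ is induced by a Jordan inversion followed by an order isomorphism.
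\end{remark}

We have not been able to show that every locally defined Hilbert isometry satisfies one of these two alternatives, and we leave this as an open problem. The difficulty is that the vector field $s$ of Section \ref{sec:split} comes from the radial direction, which is lost on passing to rays. A positive answer would give the exact counterpart of Theorem \ref{thm:main} for Hilbert geometries, and it seems to be unknown even in finite dimensions.

\end{document}
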